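\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\mn}{{\mu\nu}}
\newcommand{\eps}{\epsilon}
\newcommand{\hS}{\hat S}

\begin{document}

\title{Non-local massive gravity with stable degravitation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The non-local massive gravity of Jaccard, Maggiore and Mitsou needs no reference metric and has no vDVZ discontinuity, but its cosmology contains growing modes. Later work found such modes throughout the class of tensorial non-local models. We show that they can be removed without changing the linear theory. We construct a covariant completion in which the d'Alembertian is built from a connection determined causally by the metric. Its Cauchy problem is well posed. Perturbations of its auxiliary fields are bounded, uniformly in wavelength, through inflation, radiation domination and matter domination. The theory also degravitates dynamically. An arbitrarily large positive cosmological constant relaxes either to zero or, monotonically, to a value of order $m^2$ that is independent of the vacuum energy. In vacuum, the latter evolution is non-linearly stable under small perturbations with no symmetry.
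\end{abstract}

\section{Introduction and Summary}

A graviton mass is compatible with linearized diffeomorphism invariance if the mass term is non-local. The simplest example is the degravitation equation \cite{ADDG,DHK}
\be\label{lin}
\Big(1-\frac{m^2}{\Box}\Big)G^{(1)}_\mn=T_\mn\,,
\ee
where $G^{(1)}_\mn$ is the linearized Einstein tensor and $8\pi G=1$. Jaccard, Maggiore and Mitsou \cite{JMM} showed that it has no vDVZ discontinuity. They completed it to the covariant and causal equation
\be\label{JMMeq}
G_\mn-m^2\big(\Box^{-1}G_\mn\big)^{\rm T}=T_\mn\,,
\ee
where T denotes the transverse part. After the replacement $\Box\to\Box-\mu^2$ they also found a de~Sitter solution in which a vacuum energy $\Lambda$ is reduced to $\mu^2\Lambda/(m^2+\mu^2)$. They did not show that this solution is ever reached.

It was soon found that in an expanding universe $\Box^{-1}G_\mn$ has a mode growing as a power of the scale factor \cite{Maggiore,MT,FMM}. The same happens for $R_\mn\Box^{-1}R^\mn$ \cite{FM}, and a non-local Weyl-squared term has unstable tensor perturbations \cite{Cusin}. Nersisyan et al.\ \cite{Nersisyan} tried a large family of operators and concluded that the growth is generic. A de~Sitter attractor has more recently been reported for a model containing $R_\mn\Box^{-2}R^\mn$ \cite{MS}, but the term responsible for the growth is still present in eq.~(22) of that work.

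The model singled out by these studies, the RT model \cite{Maggiore,Belgacem}, leaves the spin-2 field massless. Even there, an auxiliary field grows in de~Sitter space \cite{FMM} and anisotropies grow at late times \cite{ZTZ}. Non-linear degravitation has been explored in \cite{DHK,Patil} with the unprojected filter, which is not compatible with energy-momentum conservation. Stability of Minkowski space for a different class of retarded kernels is studied in \cite{Balfagon}. We know of no completion of (\ref{lin}) that has been shown to be free of growing modes, or to reach a stable degravitated state.

In this paper we construct one. In sect.~\ref{s:problem} we trace the growing modes to the boost part of the Levi-Civita connection, and show that no coupling linear in the curvature removes them. We cancel the boost instead, using the gradient of a non-local scalar $\sigma$ that equals $\ln a$ on every flat FRW metric. Besides $m$, the theory contains a fixed cutoff function and a constant $\lambda\ge0$, for which the natural choices are $0$ and $3m^2$. We prove the following.

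\begin{enumerate}
\item The theory reduces to (\ref{lin}) around flat space. Its constraints are those of general relativity (GR), its Cauchy problem is locally well posed and causal, and its solutions tend smoothly to those of GR as the coefficient $m^2$ of the mass term goes to zero (sect.~\ref{s:theory}).

\item On any flat FRW metric with $-1\le w\le1/3$, $H\geq m/2$ and $3H^2\ge\lambda$, the non-local term grows at most as $\ln a$. All perturbations of the auxiliary fields are bounded, uniformly in wavelength and in the expansion history (sect.~\ref{s:modes}).

\item For $\lambda=0$, a flat FRW universe with an arbitrarily large $\Lambda>0$, and initial dust density at most $2\Lambda$, expands forever with $H\to0$. For $\lambda\ge3m^2$ the effective cosmological constant decreases monotonically from $\Lambda$ to $\lambda$. This holds with any amount of radiation and dust, once $\Lambda$ exceeds a threshold logarithmic in the dust density (sect.~\ref{s:degrav}).

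\item In vacuum, the whole evolution from $\Lambda$ to $\lambda$ is non-linearly stable under small perturbations of the initial data, with no symmetry assumed (sect.~\ref{s:stab}).
\end{enumerate}

Several ingredients have precedents. The idea of dressing the tensor d'Alembertian so that it acts as a scalar operator was raised, and left open, in footnote~3 of \cite{Nersisyan}. The connection we use is the semi-symmetric metric connection \cite{Yano}. In weak fields $e^{-\sigma}$ is the conformal factor of Fradkin and Vilkovisky \cite{FV}. Timelike vectors built from non-local scalars appear in \cite{DEW}, and weighted transverse decompositions in \cite{PY}. De~Sitter solutions independent of $\Lambda$ are known in self-tuning scalar-tensor theories \cite{Babichev,AL}, where the graviton is massless.

The results have limits. The equations are designed to have these properties, and are not derived from an action. The flat-space propagator is that of \cite{JMM}, including its wrong-sign scalar pole, and as in \cite{ghosts} we regard the equations as classical. Result~2 is at fixed metric, which is the test that (\ref{JMMeq}) fails. Metric perturbations are included in result~4, but only in vacuum. Finally, a large $\Lambda$ takes at least about $\Lambda/m^2$ e-folds to relax. Matter is diluted meanwhile, so this is not by itself a realistic solution of the cosmological constant problem.

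Two computations are given in the appendices. The signature is $(-,+,+,+)$, $\Box=\n^\mu\n_\mu$, and TF denotes the trace-free part. On a flat FRW metric $-dt^2+a^2d{\bf x}^2$ we use the orthonormal frame $u=\pa_t$, $e_i=a^{-1}\pa_i$, and we set $\eps=-\dot H/H^2=\frac32(1+w)$. A prime on a function of time denotes $d/d\ln a$.

\section{The growing-mode problem}\label{s:problem}

Let $B_i$ be the boost generators, $B_iu=e_i$ and $B_ie_j=\delta_{ij}u$, extended to tensors as derivations. On frame components $\n_u=\pa_t$ and $\n_{e_i}=a^{-1}\pa_i+HB_i$, so
\be\label{boxframe}
\Box=-\pa_t^2-3H\pa_t+\sum_i\big(a^{-1}\pa_i+HB_i\big)^2\,.
\ee
The term $H^2\sum_iB_i^2$ acts as a tachyonic mass. On the tensor
\be
\Pi_\mn=u_\mu u_\nu+\tfrac14g_\mn
\ee
it equals $8H^2$. In radiation domination this gives the known mode $a^{(\sqrt{33}-1)/2}$ \cite{MT}.

One may try to cancel it with an operator $\Box+P$, as in \cite{Barvinsky}, where $P$ acts on symmetric tensors and is linear in the Riemann tensor with constant coefficients. The Lichnerowicz operator is an example. This never works. In radiation domination $P=H^2{\sf P}$ with ${\sf P}$ a constant matrix, and spatially homogeneous solutions of $(\Box+P)S=0$ obey
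\be
S''+S'=\Big(\sum_iB_i^2+{\sf P}\Big)S\,.
\ee
The trace of $P$ over the ten components is a scalar linear in the curvature. It is therefore a multiple of $R$, which vanishes here. The non-zero eigenvalues of each $B_i$ are $\pm2,\pm1,\pm1$, so the matrix in parentheses has trace $36$. One of its eigenvalues $c$ thus has ${\rm Re}\,c\ge18/5$. The corresponding solution is $a^\beta$ with $\beta^2+\beta=c$, and one root satisfies
\be
{\rm Re}\,\beta\ge\tfrac12\big(\sqrt{77/5}-1\big)>1.46\,.
\ee
A curvature coupling can only move the growth from one component to another. We will remove $B_i$ from (\ref{boxframe}) altogether.

\section{A covariant completion built on a non-local connection}\label{s:theory}

\subsection{Field equations}

As in other retarded non-local models, the inverse operators are defined by fixed data on an initial spacelike surface $\Sigma$, with future unit normal $n^\mu$. Fix a smooth function $\theta(Q)\in[0,1]$ with $\theta=0$ for $Q\le0$ and $\theta=1$ for $Q\ge m^2/4$. Its shape will play no role. Note that $\theta(Q)/Q$ is smooth.

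We define $\sigma$, $v_\mu=\pa_\mu\sigma$ and $Q=-v^\mu v_\mu$ by
\be\label{sigma}
-\Box\sigma=\frac R6+Q+\frac{\theta(Q)}{Q}\Big(\frac13G^\mn v_\mu v_\nu-Q^2\Big)\,,
\ee
with $\sigma=0$ and $n^\mu\pa_\mu\sigma=\frac13\n_\mu n^\mu$ on $\Sigma$. From $v_\mu$ we build
\be\label{omega}
(\omega_\alpha)^\mu{}_\nu=v^\mu g_{\alpha\nu}-\delta^\mu_\alpha v_\nu\,,\qquad
{\cal D}=(\n^\alpha+\omega^\alpha)(\n_\alpha+\omega_\alpha+4v_\alpha)\,.
\ee
Here $\omega_\alpha$ acts only on the indices of the tensor to which ${\cal D}$ is applied. It is antisymmetric, so ${\cal D}$ preserves tracelessness.

The role of $\Box^{-1}G_\mn$ is played by $S_\mn=\frac14Ug_\mn+\hS_\mn$, where
\begin{align}
\Box U&=-R+4\lambda\,\theta(Q)\,,\label{U}\\
{\cal D}\hS_\mn&=\Big[G_\mn-4\Big(1-\frac{\lambda\,\theta(Q)}{3Q}\Big)v_\mu v_\nu\Big]^{\rm TF}.\label{S}
\end{align}
Its transverse part is $K_\mn=S_\mn+X_\mn$, where
\be\label{X}
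X_\mn=(\n_\mu+2v_\mu)A_\nu+(\n_\nu+2v_\nu)A_\mu-g_\mn(\n_\alpha+2v_\alpha)A^\alpha
\ee
and $A_\mu$ is determined by $\n^\mu K_\mn=0$. Since $\n_\mu v_\nu$ is symmetric, this condition reads
\be\label{A}
\Box A_\nu+R_\nu{}^\mu A_\mu+2\big[A_\nu\Box\sigma+v^\mu(\n_\mu A_\nu-\n_\nu A_\mu)+v_\nu\n_\mu A^\mu\big]=-\n^\mu S_\mn\,.
\ee
The fields $U$, $\hS_\mn$, $A_\mu$ and their first derivatives vanish on $\Sigma$. The field equation is
\be\label{main}
G_\mn-m^2K_\mn=T_\mn\,,
\ee
where $T_\mn$ includes the vacuum energy $-\Lambda g_\mn$. No auxiliary field has free data, so $K_\mn$ is a retarded functional of the metric. There is no reference metric, and the left-hand side of (\ref{main}) is conserved.

\subsection{Linearization}

Consider a perturbation of flat space that vanishes near a hyperplane $\Sigma$, which can be placed arbitrarily far in the past. Then $\sigma$, $S_\mn$ and $A_\mu$ are of first order, and every term containing $v_\mu$ in (\ref{U})--(\ref{A}) is of higher order. We are left with
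\be
\Box S_\mn=G^{(1)}_\mn\,,\qquad \Box A_\nu=-\pa^\mu S_\mn\,.
\ee
By the Bianchi identity, $\pa^\mu S_\mn$ solves the free wave equation with zero data. Hence $A_\mu=0$, $K_\mn=\Box^{-1}_{\rm ret}G^{(1)}_\mn$, and (\ref{main}) becomes (\ref{lin}) for every $\lambda$. The graviton has mass $m$ and the propagator is that of \cite{JMM}.

\subsection{The Cauchy problem}\label{s:cauchy}

We assume that matter obeys a causal symmetric hyperbolic system, with principal coefficients depending on $g$ and the matter variables, and sources depending also on $\pa g$. We also assume that $T_\mn$ is a function of $g$ and the matter variables, conserved by virtue of the matter equations. Minimally coupled scalars and Maxwell fields are examples.

Since $K_\mn=0$ on $\Sigma$, the constraints are exactly those of GR. We show that every smooth solution of the constraints has a local development, unique up to diffeomorphisms.

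Put $\Psi=(g,\sigma,U,\hS,A)$ and ${\cal T}_\mn=T_\mn+m^2K_\mn$. The tensor ${\cal T}_\mn$ contains at most first derivatives of $\Psi$. Each of (\ref{sigma}), (\ref{U}), (\ref{S}) and (\ref{A}) contains $g^{\alpha\beta}\pa_\alpha\pa_\beta$ acting on its own unknown. Other second derivatives enter in only three ways.
\begin{itemize}
\item The Ricci tensor appears explicitly.
\item The combination $\Box\sigma$ appears in (\ref{S}) and (\ref{A}). No other second derivative of $\sigma$ occurs, because $\n^\alpha(\omega_\alpha)_\mn=\n_\nu v_\mu-\n_\mu v_\nu=0$.
\item The tensor d'Alembertian contains
$g^{\alpha\beta}\pa_\alpha\Gamma^\mu_{\beta\nu}=\pa_\nu\Gamma^\mu-R^\mu{}_\nu+O(\pa g\,\pa g)$, where $\Gamma^\mu=g^{\alpha\beta}\Gamma^\mu_{\alpha\beta}$.
\end{itemize}
Choose constants $F^\mu$ and set $Z^\mu=\Gamma^\mu-F^\mu$. In the four auxiliary equations, replace $\Gamma^\mu$ by $F^\mu$ and $G_\mn$ by ${\cal T}_\mn$, and correspondingly for the Ricci tensor. In (\ref{S}) and (\ref{A}), also eliminate $\Box\sigma$ using (\ref{sigma}). Replace (\ref{main}) by
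\be
R_\mn-\n_{(\mu}Z_{\nu)}={\cal T}_\mn-\tfrac12g_\mn{\cal T}^\alpha{}_\alpha\,.
\ee
The resulting reduced system has the form
\be\label{reduced}
g^{\alpha\beta}\pa_\alpha\pa_\beta\Psi={\cal N}(\Psi,\pa\Psi,\text{matter})
\ee
with ${\cal N}$ smooth. Together with the matter equations it is symmetric hyperbolic. It has a unique local solution, which depends continuously on the data and propagates within the light cones of $g$ \cite{Taylor}.

It remains to propagate the gauge condition, following \cite{FB}. On a solution of (\ref{reduced}), each replacement changes (\ref{A}) by terms linear and homogeneous in $Z$ and $\pa Z$. Thus $\n^\mu{\cal T}_\mn$ is of this form, and the Bianchi identity gives a linear homogeneous wave equation for $Z^\mu$. We choose the time derivatives of the lapse and shift so that $Z^\mu=0$ on $\Sigma$. The constraints then give $\pa_tZ^\mu=0$ there, so $Z^\mu=0$ everywhere. The trace of $\hS_\mn$ vanishes because it too obeys a homogeneous wave equation with zero data. We have therefore solved (\ref{sigma})--(\ref{main}). Conversely, any solution is brought to this gauge by solving $\Box x^\mu=-F^\mu$, which gives uniqueness.

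With $\theta$ and $\lambda$ held fixed, ${\cal N}$ is smooth in the coefficient $m^2$ of (\ref{main}), including at $m^2=0$. There the metric solves Einstein's equations. Near any compact part of $\Sigma$ we thus have $g=g_{\rm GR}+O(m^2)$ in every $C^k$ norm, so there is no vDVZ discontinuity at the non-linear level either.

\section{Absence of growing modes in cosmology}\label{s:modes}

\subsection{The background}

Take any flat FRW metric, with $\Sigma=\{t=0\}$ and $a(0)=1$. Then
\be
R=6\dot H+12H^2\,,\qquad G^{\rm TF}_\mn=-2\dot H\,\Pi_\mn\,,\qquad G_\mn u^\mu u^\nu=3H^2\,.
\ee
For $\sigma=\ln a$ we have $v_\mu=-Hu_\mu$ and $Q=H^2$. The bracket in (\ref{sigma}) vanishes and both sides equal $\dot H+3H^2$. The initial conditions hold as well, so $\sigma=\ln a$ exactly.

It follows that $\omega_u=0$ and $\omega_{e_i}=-HB_i$. The boost is cancelled, and on each frame component
\be\label{Dfrw}
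{\cal D}=-(\pa_t+3H)(\pa_t+4H)+a^{-2}\pa_i\pa_i\,.
\ee
With $\hS_\mn=V\Pi_\mn$, eqs.~(\ref{U}) and (\ref{S}) become
\be\label{UV}
(\pa_t+3H)\dot U=R-4\lambda\theta\,,\qquad
(\pa_t+3H)(\pa_t+4H)V=\tfrac13(R-4\lambda\theta)\,.
\ee
The tensor $S_\mn$ has energy density $(3V-U)/4$ and pressure $(V+U)/4$, so
\be\label{J}
\n_\mu S^\mn=\tfrac14Ju^\nu\,,\qquad J=3(\dot V+4HV)-\dot U\,.
\ee
By (\ref{UV}), $(\pa_t+3H)J=0$, and $J(0)=0$. Therefore
\be\label{exact}
J=0\,,\qquad A_\mu=0\,,\qquad K_\mn=S_\mn\,.
\ee
The terms $4v_\alpha$ in (\ref{omega}) and $v_\mu v_\nu$ in (\ref{S}) were chosen for this purpose.

\subsection{Perturbations of the auxiliary fields}\label{s:pert}

Assume now that, for $t\geq0$,
\be\label{hyp}
0\le\eps\le2\,,\qquad H\ge m/2\,,\qquad 3H^2\ge\lambda\,,
\ee
with $\eps(t)$ otherwise arbitrary. Then $\theta=1$, $d\theta/dQ=0$ and $|R-4\lambda|\le12H^2$. For a Fourier mode of physical momentum $p=k/a$ define
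\be
\|f\|=|f|+\frac{|\dot f|+p|f|}{H}\,,\qquad
{\cal E}=\|\delta\sigma\|+\|\delta U\|+\|\delta\hS\|+H\|\delta A\|\,,
\ee
summing over frame components. We show that every solution of (\ref{sigma})--(\ref{A}), linearized at fixed metric, satisfies
\be\label{bound}
{\cal E}(t)+|\delta K(t)|\le C\,{\cal E}(t_1)\qquad(t\ge t_1\ge0)\,.
\ee
In this subsection $C$ denotes numerical constants, independent of $k$, $t_1$ and $a(t)$. Since $|\delta K|\le C{\cal E}$, it suffices to bound ${\cal E}$. The system is triangular, and we treat its three levels in turn.

\paragraph{Scalars.}
We have $\delta Q=2H\delta\dot\sigma$, and the bracket in (\ref{sigma}) varies by $-Q\,\delta Q$. Hence $-\Box\delta\sigma=(1-\theta)\delta Q=0$. This is the reason for the last term of (\ref{sigma}). Both $f=\delta\sigma$ and $f=\delta U$ obey
\be
\ddot f+3H\dot f+p^2f=0\,.
\ee
Rescale so that $a(t_1)=1$, and let $\tau=\int_{t_1}^tdt/a^3$. Since $a^2H$ is non-decreasing, $\tau\le1/H(t_1)$. The equation becomes $f_{\tau\tau}+k^2a^4f=0$, so for $k\ne0$ the quantity $|f|^2+|f_\tau|^2/(k^2a^4)$ is non-increasing. The solution with data $(f,f_\tau)=(1,0)$ is therefore bounded by $1$. The solution with data $(0,1)$ is at most $\tau$ up to its first maximum, and is bounded by that maximum afterwards. Thus
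\be
|f(t)|\le|f(t_1)|+|\dot f(t_1)|/H(t_1)\,,
\ee
which also holds for $k=0$.

For the derivatives, set $e^2=|\dot f+Hf|^2+p^2|f|^2$. The equation gives $\dot e\le-2He+(2-\eps)H^2|f|$, that is,
\be
(e/H)'\le(2-\eps)\big(|f|-e/H\big)\,.
\ee
It follows that $\|f(t)\|\le C\|f(t_1)\|$.

\paragraph{Tensor.}
By (\ref{Dfrw}), each component obeys $(\pa_t+3H)(\pa_t+4H)f+p^2f=j$ for some source $j$. Set $y=\dot f+4Hf$ and $e^2=|y|^2+p^2|f|^2$. Then
\be
e\dot e=-3H|y|^2-5Hp^2|f|^2+{\rm Re}\,\bar yj\,,
\ee
which implies
\be
(e/H)'\le-e/H+|j|/H^2\,,\qquad |f|'\le-4|f|+e/H\,.
\ee
Therefore
\be\label{tensorbound}
\|f(t)\|\le C\big(\|f(t_1)\|+\sup|j|/H^2\big)\,.
\ee
Applied to the background equation (\ref{UV}), this gives $|V|+|\dot V|/H\le C$. Then $J=0$ gives $|\dot U|\le CH$, so the background satisfies $|K|\le C(1+\ln a)$.

For $\delta\hS_\mn$, the source comes from varying $v_\mu$ in (\ref{S}). No second derivative of $\delta\sigma$ appears, since $\n^\alpha\omega_\alpha=0$ and $\Box\delta\sigma=0$. Using $\lambda\le3Q$ we obtain
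\be
|j|\le C\big(H+H|V|+|\dot V|\big)|\delta v|\le CH^2\|\delta\sigma\|\,,
\ee
and (\ref{tensorbound}) bounds $\|\delta\hS\|$.

\paragraph{Vector.}
The background $A_\mu$ vanishes, so $\delta A_\mu$ obeys (\ref{A}) with source $-\n^\mu\delta S_\mn$. In app.~\ref{a:vector} we show that its frame components decouple:
\be\label{Afrw}
\ddot f+5H\dot f+(bH^2+p^2)f=j\,,\qquad
b=\begin{cases}6+\eps&\text{along }u,\\ 4-\eps&\text{along }e_i.\end{cases}
\ee
Here $|j|\le CH(\|\delta U\|+\|\delta\hS\|)$. Set $y=\dot f+Hf$ and $e^2=|y|^2+(p^2+2H^2)|f|^2$. Then
\be
e\dot e=-4H|y|^2-2Hp^2|f|^2-2(1+\eps)H^3|f|^2+cH^2\,{\rm Re}\,\bar yf+{\rm Re}\,\bar yj\,,
\ee
with $c=-2\eps$ along $u$ and $c=2$ along $e_i$. We have $|c|H|y||f|\le3|y|^2+\frac{c^2}{12}H^2|f|^2$, and $c^2/12\le1+2\eps$ in both cases. Hence $e'\le-e+|j|/H$. Since $e$ is equivalent to $H\|f\|$, this completes the proof of (\ref{bound}).

\section{Dynamical degravitation}\label{s:degrav}

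We now solve the field equation (\ref{main}) with vacuum energy $\Lambda$, dust of density $\rho=\rho_0a^{-3}\ge0$ and radiation of density $\rho_\gamma\ge0$. The constraint gives $3H_0^2=\Lambda+\rho_0+\rho_\gamma(0)$, where $H_0=H(0)>0$.

By (\ref{exact}), the trace of (\ref{main}) is $R=4\Lambda+\rho-m^2U$. The trace suffices. If it holds, the difference of the two sides of (\ref{main}) is conserved and traceless, so its energy density scales as $a^{-4}$, and it vanishes at $t=0$. Define $r=4(\Lambda-\lambda)-m^2U$. If $\lambda=0$, or as long as $H\ge m/2$, the equations are
\be\label{ode}
\ddot r+3H\dot r+m^2r=-m^2\rho\,,\qquad
R=6\dot H+12H^2=4\lambda+r+\rho\,,
\ee
with $r(0)=4(\Lambda-\lambda)$ and $\dot r(0)=0$. The vacuum energy now enters only through the initial data.

\subsection{Relaxation to flat space}

Let $\lambda=0$ and $\rho_0\le2\Lambda$. We show that the solution exists for all $t\geq0$, with
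\be\label{flat}
H>0\,,\qquad a\to\infty\,,\qquad H\to0\,,\qquad \dot H\to0\,.
\ee
For $\rho=0$, the system (\ref{ode}) is the trace equation of Starobinsky's $R+R^2/6m^2$ model \cite{Starobinsky}. The Friedmann equation of that model suggests the quantities
\begin{align}
{\cal F}&=H\dot r+H^2\big(r-\tfrac12\rho\big)-\tfrac1{12}R^2+3m^2H^2\,,\\
{\cal L}&=\dot r-HR+12H^3+6m^2H\,.
\end{align}
Substituting $\ddot r=-3H\dot r-m^2R$, $\dot H=R/6-2H^2$ and $\dot R=\dot r-3H\rho$, one finds
\begin{align}
\dot{\cal F}+4H{\cal F}&=\tfrac32\rho H^3\,,\label{id1}\\
H{\cal L}&={\cal F}+3\dot H^2+3m^2H^2+\tfrac32\rho H^2\,,\label{id2}\\
\dot{\cal L}&=-4{\cal F}-18\dot H^2-3\rho H^2\,.\label{id3}
\end{align}
Since $3H_0^2\ge\Lambda+\rho_0$, we have ${\cal F}(0)\ge\frac14\rho_0(2\Lambda-\rho_0)+3m^2H_0^2>0$. By (\ref{id1}), $a^4{\cal F}\ge{\cal F}(0)$ as long as $H\ge0$. At a zero of $H$, however, ${\cal F}=-R^2/12\le0$. So $H$ never vanishes.

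Equations (\ref{id2}) and (\ref{id3}) now give $0<{\cal L}\le{\cal L}(0)$, $3m^2H\le{\cal L}(0)$ and $3\dot H^2\le H{\cal L}(0)$. Thus $H$, $\rho$, $r$ and $\dot r$ are bounded and the solution is global. All their derivatives are bounded too, since the system is polynomial. Moreover $H\ge{\cal F}(0)a^{-4}/{\cal L}(0)$, so $a\to\infty$.

The function ${\cal L}$ converges and $\ddot{\cal L}$ is bounded, so $\dot{\cal L}\to0$. By (\ref{id3}), each of ${\cal F}$, $\dot H$ and $\rho H^2$ tends to zero. Since $\dddot H$ is bounded, $\ddot H\to0$ as well. Finally, the identity
\be
{\cal F}=6H\ddot H-3\dot H^2+18H^2\dot H+3m^2H^2+\tfrac32\rho H^2
\ee
gives $H\to0$, which proves (\ref{flat}).

\subsection{Relaxation to de Sitter space}\label{s:dS}

Let $\lambda=3H_*^2$ with $H_*\ge m$, and define the effective cosmological constant by
\be
3H^2=\rho+\rho_\gamma+\Lambda_{\rm eff}(t)\,.
\ee
Assume that
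\be\label{threshold}
\Lambda\ge\lambda+m^2\Big[2+\frac16\ln\Big(1+\frac{\rho_0}{\lambda}\Big)\Big]\,,
\ee
or only that $\Lambda>\lambda$ if $\rho_0=0$. Even for $\rho_0=10^{120}\lambda$ the bracket is less than $49$. We show that the solution is global, that $\Lambda_{\rm eff}$ decreases monotonically from $\Lambda$, and that $\Lambda_{\rm eff}\to\lambda$ exponentially.

Let $[0,t_+)$ be the maximal interval on which the solution exists with $r>0$ and $H>0$. There $\pa_t(a^3\dot r)<0$, so $\dot r\le0$. From (\ref{ode}),
\be\label{Leff}
\dot\Lambda_{\rm eff}=-Hq\,,\qquad q\equiv4(\Lambda_{\rm eff}-\lambda)-r\,,\qquad \dot q+4Hq=-\dot r\,.
\ee
Since $q(0)=0$, we have $q\ge0$. Thus $\Lambda_{\rm eff}$ decreases and stays above $\lambda$, and $H_*\le H\le H_0$. In particular $\theta=1$, as required for (\ref{ode}).

The main point is that $r$ cannot reach zero. Let $\psi$ solve $\ddot\psi+3H\dot\psi+m^2\psi=0$ with $\psi(0)=1$, $\dot\psi(0)=0$. Then $\nu=-\dot\psi/\psi$ obeys $\dot\nu=\nu^2-3H\nu+m^2$. The right-hand side is positive at $\nu=0$ and negative at $\nu=H_*/2$. Hence $e^{-H_*t/2}\le\psi\le1$. If $\rho_0=0$, then $r=r(0)\psi$ stays positive. In general the Wronskian identity $a^3(\psi\dot r-r\dot\psi)=-m^2\rho_0\int_0^t\psi\,dt$ gives
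\be\label{wr}
\frac r\psi\ge4(\Lambda-\lambda)-m^2I\,,\qquad I=\int_0^{t_+}\rho\,t\,e^{H_*t}\,dt\,.
\ee
To estimate $I$, write $\rho=\lambda/\sinh^2\zeta$ with $\zeta>0$. The inequality $3H^2\ge\lambda+\rho$ gives $\dot\zeta=\frac32H\tanh\zeta\ge\frac32H_*$. Thus $\zeta\ge z\equiv\zeta_0+\frac32H_*t$. Using $\sinh z\ge ze^z/(1+2z)$ and $e^{-4z/3}\le1/(1+z)$, we get
\be
I\le\frac43\int_{\zeta_0}^\infty\frac{z\,e^{2z/3}}{\sinh^2z}\,dz
\le\frac43\int_{\zeta_0}^\infty e^{-4z/3}\Big(\frac1z+4+4z\Big)dz
\le\frac43\ln\Big(1+\frac1{\zeta_0}\Big)+7\,.
\ee
Since $1/\zeta_0\le\coth\zeta_0=\sqrt{1+\rho_0/\lambda}$, it follows that $I<8+\frac23\ln(1+\rho_0/\lambda)$. By (\ref{threshold}) and (\ref{wr}), $r/\psi$ is bounded below by a positive constant. No variable can blow up in finite time, so $t_+=\infty$.

The first equation in (\ref{ode}) is now an oscillator whose friction lies between $3H_*$ and $3H_0$, with an exponentially decaying force. The energy $\dot r^2+m^2r^2+\delta\,r\dot r$, with $\delta>0$ small, shows that $r$ and $\dot r$ decay exponentially. By (\ref{Leff}) and (\ref{J}), so do $\Lambda_{\rm eff}-\lambda$, $V$ and $\dot V$. This proves the claim.

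These solutions have $R>0$ and $-2\dot H=\frac13q+\rho+\frac43\rho_\gamma\ge0$. They satisfy (\ref{hyp}), so the bound (\ref{bound}) applies along the whole history. In addition, (\ref{UV}) gives $U''+(3-\eps)U'\le6(2-\eps)\le4(3-\eps)$, so $U\le4\ln a$. With $q\geq0$ this yields
\be
\Lambda-m^2\ln a\le\Lambda_{\rm eff}\le\Lambda\,.
\ee
In the radiation and matter eras the Friedmann equation therefore differs from that of GR by at most $m^2\ln a$. The same inequality gives the minimum duration of the relaxation quoted in the introduction. For $\lambda=3m^2$ the final Hubble rate is exactly $m$, however large $\Lambda$ is.

\section{Non-linear stability without symmetry}\label{s:stab}

Let $T_\mn=-\Lambda g_\mn$ with $\Lambda>\lambda=3H_*^2\ge3m^2$, and let $\Sigma$ be a three-torus. We prove the following statement.

\medskip\noindent
{\em There are an integer $s$ and a neighbourhood of the flat FRW data in the Sobolev space $H^{s+1}\times H^s$ such that every smooth solution of the Einstein constraints in this neighbourhood has a future causally geodesically complete development. Its Riemann tensor tends to constant curvature $H_*^2$, and $m^2K_\mn-(\Lambda-\lambda)g_\mn\to0$. The convergence is exponential in time and uniform in space, in an orthonormal frame adapted to the time slices.}
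\medskip

The neighbourhood may depend on $\Lambda$. We use the gauge of Ringstr\"om \cite{Ringstrom}, $F^\mu=3H_*\delta^\mu_0$. As in \cite{FRS}, we combine a crude estimate for high derivatives with a sharp one for low derivatives.

\subsection{The equations near the final state}

Refer all tensors to the frame $E_0=\pa_t$, $E_i=e^{-H_*t}\pa_i$. From now on $\Psi$ denotes the deviation from the final state
\be\label{final}
g=-dt^2+e^{2H_*t}d{\bf x}^2\,,\quad \sigma=H_*t\,,\quad U=4(\Lambda-\lambda)/m^2\,,\quad \hS=0\,,\quad A=0\,.
\ee
The reduced system contains $\sigma$ only through its gradient. It is also invariant under the affine maps $(t,{\bf x})\to(t+c,e^{-H_*c}{\bf x})$, which preserve the frame. In terms of $W=(\Psi,E_0\Psi,E_i\Psi)$ it therefore takes the symmetric hyperbolic form
\be\label{sym}
{\sf A}^0(W)\,\pa_tW+e^{-H_*t}{\sf A}^i(W)\,\pa_iW={\sf N}(W)\,,\qquad {\sf A}^0(0)=1\,,\quad{\sf N}(0)=0\,.
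\ee

Split $\Psi=(\Psi_1,\Psi_2)$, where $\Psi_1$ consists of the deviations of the spatial metric and of $\sigma$. Put $Y=(\Psi_2,\pa_t\Psi)$. A constant $\Psi_1$ with $Y=0$ is again de~Sitter space, and satisfies the gauge condition. Taylor expansion of (\ref{sym}) about these solutions gives, for small $W$,
\be\label{Yeq}
\pa_tY={\sf M}Y+O\big(|W||Y|+e^{-H_*t}\|W\|_{C^1}\big)\,,
\ee
with ${\sf M}$ a constant matrix. In the same way, the conditions $Z^\mu=0$ and $g^\mn\hS_\mn=0$, which hold by sect.~\ref{s:cauchy}, read
\be\label{Ceq}
{\sf C}Y=O\big(|W||Y|+e^{-H_*t}\|W\|_{C^1}\big)
\ee
with ${\sf C}$ constant.

A solution of $\dot Y={\sf M}Y$ with ${\sf C}Y\equiv0$ is a spatially homogeneous solution of the full equations, linearized about (\ref{final}). In app.~\ref{a:hom} we show that all such solutions tend to zero. This means that the pair $({\sf M},{\sf C})$ is detectable. A standard theorem \cite{Sontag} then provides a matrix ${\sf L}$ such that all eigenvalues of ${\sf M}+{\sf LC}$ have negative real part. Fix $\gamma\in(0,H_*)$ such that these real parts are below $-2\gamma$. By (\ref{Ceq}), we may replace ${\sf M}$ by ${\sf M}+{\sf LC}$ in (\ref{Yeq}).

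\subsection{Estimates}

Let $t_1\ge0$ and $\eta=\|W(t_1)\|_{H^s}+e^{-H_*t_1}$. Suppose that $\|W\|_{C^1}\le\delta$ on an interval starting at $t_1$. For small $\delta$, Duhamel's formula and Gr\"onwall's inequality, applied to (\ref{Yeq}) at each point of space, give
\be\label{low}
\|Y\|_{L^\infty}\le C\eta\,e^{-\gamma(t-t_1)}\,.
\ee

Next let ${\cal E}_s^2=\sum_{|I|\le s}\int\langle{\sf A}^0\pa^IW,\pa^IW\rangle\,d^3x$, summed over spatial multi-indices. The linearization of (\ref{sym}) at $W=0$ has coefficients independent of ${\bf x}$, and so commutes with $\pa^I$. Its contribution to $\dot{\cal E}_s$ is at most $\kappa_0{\cal E}_s$, with $\kappa_0>0$ independent of $s$. By the Moser product and commutator inequalities \cite{Taylor}, the other terms contribute at most $C_s\|W\|_{C^1}{\cal E}_s$. Put $\kappa=2\kappa_0$. First fix $s\ge8(\gamma+\kappa)/\gamma$, and then take $\delta\le\kappa_0/C_s$. We obtain
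\be\label{high}
\|W\|_{H^s}\le C\eta\,e^{\kappa(t-t_1)}\,.
\ee
Sobolev embedding and interpolation between (\ref{low}) and (\ref{high}) give
\be\label{decay}
\|Y\|_{C^2}\le C\|Y\|_{L^2}^{1-4/s}\|Y\|_{H^s}^{4/s}\le C\eta\,e^{-\gamma(t-t_1)/2}\,.
\ee
Since $Y$ contains $\pa_t\Psi$, integration in time gives $\|\Psi\|_{C^2}\le C\eta$, and hence $\|W\|_{C^1}\le C\eta$. The constants do not depend on $t_1$. For $\eta$ below some $\eta_0>0$ this improves the assumed bound to $\delta/2$. A smooth solution of (\ref{sym}) can be continued as long as it stays small in $C^1$ \cite{Taylor}. The solution is therefore global, and (\ref{decay}) holds for all $t\ge t_1$.

We now reach $\eta<\eta_0$ from $\Sigma$. On the FRW solution of sect.~\ref{s:dS}, the gauge time is related to proper time $\tau$ by $t_{\tau\tau}+3Ht_\tau=3H_*$, with $t_\tau=1$ on $\Sigma$. Thus $t_\tau>0$ and $t_\tau\to1$ exponentially. The difference $\ln a-H_*t$ converges, and we shift $t$ so that its limit is zero. Then $W\to0$ on this solution, and $\eta<\eta_0/2$ at some $t_1\geq0$. By continuous dependence on the data over the finite interval up to $t_1$, all nearby data have $\eta<\eta_0$.

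By (\ref{decay}) and (\ref{Yeq}), $\Psi_2$ and all first and second frame derivatives of $\Psi$ decay exponentially. This gives the stated limits of the curvature and of $K_\mn$.

Finally, let $N$ be the lapse, and $\varepsilon$ the energy of a causal geodesic relative to the normal of the slices. For $t\geq t_1$ the extrinsic curvature is positive definite, so the geodesic equation gives $d\varepsilon/dt\le C|E_iN|\,\varepsilon\le Ce^{-H_*t}\varepsilon$. Thus $\varepsilon$ is bounded and the affine parameter $\int N\,dt/\varepsilon$ diverges. This completes the proof.

\appendix

\section{The vector equation on FRW backgrounds}\label{a:vector}

Write $A=\alpha u+\alpha_ie_i$, and let $\Box_0$ be the scalar d'Alembertian. The terms on the left-hand side of (\ref{A}), regarded as vectors, have the following components.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
&\text{along }u&\text{along }e_i\\ \hline
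\Box A^\nu&\Box_0\alpha+\frac{2H}a\pa_j\alpha_j+3H^2\alpha&\Box_0\alpha_i+\frac{2H}a\pa_i\alpha+H^2\alpha_i\\
R^\nu{}_\mu A^\mu&3(\dot H+H^2)\alpha&(\dot H+3H^2)\alpha_i\\
2A^\nu\Box\sigma&-2(\dot H+3H^2)\alpha&-2(\dot H+3H^2)\alpha_i\\
2v^\mu\n_\mu A^\nu&-2H\dot\alpha&-2H\dot\alpha_i\\
-2v^\mu\n^\nu A_\mu&2H\dot\alpha&-\frac{2H}a\pa_i\alpha-2H^2\alpha_i\\
2v^\nu\n_\mu A^\mu&-2H\dot\alpha-6H^2\alpha-\frac{2H}a\pa_j\alpha_j&0
\end{array}
\]
The terms that mix $\alpha$ and $\alpha_i$ cancel, which is the reason for the coefficient $2$ in (\ref{X}). The two columns add up to
\be
\Box_0\alpha-2H\dot\alpha-(6H^2-\dot H)\alpha\,,\qquad
\Box_0\alpha_i-2H\dot\alpha_i-(4H^2+\dot H)\alpha_i\,.
\ee
This gives (\ref{Afrw}), with $j$ the corresponding component of $\n_\mu S^\mn$.

\section{Homogeneous perturbations of the final state}\label{a:hom}

We linearize (\ref{sigma})--(\ref{main}) about (\ref{final}) in the gauge $\Box t=-3H_*$, $\Box x^i=0$, with all perturbations depending only on $t$. They split into spins $2$, $1$ and $0$ under rotations. Write $d_n=\pa_t+nH_*$. The coefficient of $v_\mu v_\nu$ in (\ref{S}) vanishes on the background, so this term contributes only to spin~$0$.

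\paragraph{Spin 2.}
Let $\pi$ be the spin-2 part of $\hS_\mn$, and $\varsigma$ the shear. The tensor $X_\mn$ has no spin-2 part. Equations (\ref{S}) and (\ref{main}) give
\be
(d_3d_4+m^2)\pi=0\,,\qquad d_3\varsigma=m^2\pi\,,
\ee
so both decay.

\paragraph{Spin 1.}
The metric is of Bianchi type I, so $G_\mn$ carries no momentum density. Hence $d_3d_4\hS_{0i}=0$. By (\ref{Afrw}), $d_1d_4\alpha_i$ is linear in $\hS_{0i}$ and its time derivative. The condition $\Box x^i=0$ makes the frame components of the shift proportional to $e^{-2H_*t}$. All of these decay.

\paragraph{Spin 0.}
The metric is flat FRW, with Hubble rate $H_*+\delta H$ in proper time. Let $\Delta$ be the proper-time derivative of $\sigma-\ln a$. Since $\theta=1$ and $v_\mu$ is parallel to $u_\mu$, eq.~(\ref{sigma}) reads $\Box(\sigma-\ln a)=0$. Using $\delta Q=2H_*(\delta H+\Delta)$ in (\ref{S}), together with (\ref{U}), (\ref{J}) and (\ref{Afrw}), we find
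\be
d_3\Delta=0\,,\qquad d_3J=24H_*\Delta\,,\qquad d_2d_3\alpha=\tfrac14J\,.
\ee
So $\Delta$, $J$, $\alpha$ and $X_\mn$ decay. The trace of (\ref{main}) is $\delta R=-m^2(\delta U+X^\mu{}_\mu)$. The remaining equations are
\begin{align}
(d_0d_3+m^2)\delta U&=-m^2X^\mu{}_\mu\,, & 3d_4V&=J+\delta\dot U\,,\\
6d_4\,\delta H&=\delta R\,, & d_3\,\delta N&=3\,\delta H\,,
\end{align}
the last being the condition $\Box t=-3H_*$. In each equation the operator has only roots with negative real part, and the source has already been shown to decay.

All these quantities, and their time derivatives, thus decay exponentially. The time derivative of $\Psi_1$ is a linear combination of $\varsigma$, $\delta H$, $\delta N$ and $\Delta$. Therefore $Y\to0$, as used in sect.~\ref{s:stab}.

\end{document}
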